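\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,bm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\mathsf h}
\newcommand{\jj}{\mathsf j}
\newcommand{\JJ}{\mathsf J}
\newcommand{\mm}{\mathsf m}
\newcommand{\DD}{\mathsf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\hook}{hook}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The $b$-conjecture for almost all triples]
{Long rows of Jack symmetric functions and the $b$-conjecture for almost all triples}
\author{Claude}
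\date{Autonomous unpublished manuscript}
\keywords{Jack symmetric functions; $b$-conjecture; Lax operator}
\subjclass[2020]{05E05, 05A16}

\begin{document}

\begin{abstract}
The $b$-conjecture of Goulden and Jackson (1996) concerns quantities $h^\tau_{\mu,\nu}(\beta)$, indexed by three partitions of $n$, which deform the numbers of rooted hypermaps. They are now known to be polynomials in $\beta$ with integer coefficients, and the open problem is the nonnegativity of these coefficients.

We prove the conjecture for every triple with at most $cn/\log n$ parts in total, where $c>0$ is an absolute constant. This covers all triples but a proportion $O(e^{-c'\sqrt n/\log n})$. Positivity is deduced from the location of the complex zeros of $h^\tau_{\mu,\nu}$. The main ingredient is a uniform estimate for the logarithm of a Jack polynomial with a long first row.
\end{abstract}

\maketitle

\section{Introduction}

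\subsection{Jack symmetric functions}
Jack symmetric functions $J^{(\alpha)}_\la$ depend on a partition $\la$ and a parameter $\alpha$. Up to normalization they are Schur functions for $\alpha=1$ and zonal polynomials for $\alpha=2$; see \cite{Sta89,Mac95}. At these two values, representation theory turns their power-sum expansions into formulas counting graphs on surfaces. No such explanation is available for general $\alpha$, although the resulting positivity seems to persist.

\subsection{The $b$-conjecture and our main result}
For partitions $\mu,\nu,\tau$ of $n$, define $h^\tau_{\mu,\nu}$ by
\begin{multline}\label{eq:defh}
\log\sum_\la \frac{J^{(\alpha)}_\la(\bm x)J^{(\alpha)}_\la(\bm y)J^{(\alpha)}_\la(\bm z)}
{\langle J^{(\alpha)}_\la,J^{(\alpha)}_\la\rangle_\alpha}\,t^{|\la|}\\
=\sum_{n\ge1}\frac{t^n}{\alpha n}\sum_{\mu,\nu,\tau\vdash n}
h^\tau_{\mu,\nu}(\alpha-1)\,p_\mu(\bm x)p_\nu(\bm y)p_\tau(\bm z).
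\end{multline}
We write $\beta=\alpha-1$ and
\[\ell=\ell(\mu)+\ell(\nu)+\ell(\tau),\qquad g=n+2-\ell .\]
There are $h^\tau_{\mu,\nu}(1)$ rooted bipartite maps whose black vertices, white vertices and faces have degree distributions $\mu,\nu,\tau$, and $h^\tau_{\mu,\nu}(0)$ of them are orientable; see \cite{GJ96}. Their Euler genus is $g$.

\begin{conjecture}[$b$-conjecture, \cite{GJ96}]\label{conj:b}
Each $h^\tau_{\mu,\nu}(\beta)$ lies in $\mathbb N[\beta]$. It is the generating polynomial of the above maps for a statistic that vanishes exactly on the orientable ones.
\end{conjecture}

Dołęga and Féray \cite{DF17} proved that $h^\tau_{\mu,\nu}\in\mathbb Q[\beta]$, with degree at most $g$. Mozgovoy \cite[Theorems 3.9 and 3.10]{Moz26} recently proved that $h^\tau_{\mu,\nu}\in\mathbb Z[\beta]$. By the duality $\alpha\leftrightarrow1/\alpha$ one can therefore write
\begin{equation}\label{eq:ai}
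h^\tau_{\mu,\nu}(\beta)=\sum_{0\le i\le g/2}a_i\,\beta^{g-2i}(1+\beta)^i,\qquad a_i\in\mathbb Z,
\end{equation}
and the refined $b$-conjecture of \cite{Moz26} predicts that all $a_i$ are nonnegative.

The strongest positivity result so far is due to Chapuy and Dołęga \cite{CD22}: the sum of $h^\tau_{\mu,\nu}$ over all $\tau$ of a given length lies in $\mathbb N[\beta]$. This settles an individual coefficient when one partition is determined by its length, as in the case $\tau=(n)$ studied earlier in \cite{Dol17}. Thibon \cite{Thi26} treats hooks $\tau=(k,1^{n-k})$ with $g\le4$ or $k\le9$. In these results one of the three partitions is either summed over or of a special shape. Our main theorem restricts only the number of parts.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. If $\mu,\nu,\tau\vdash n\ge2$ and
\begin{equation}\label{eq:hyp}
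\ell(\mu)+\ell(\nu)+\ell(\tau)\le \frac{cn}{\log n},
\end{equation}
then all coefficients $a_i$ in \eqref{eq:ai} are positive. In particular, Conjecture~\ref{conj:b} and its refined form hold for $(\mu,\nu,\tau)$.
\end{theorem}

A typical partition of $n$ has about $\sqrt n\log n$ parts, up to a constant factor. This leads to the following consequence.

\begin{corollary}\label{cor:almost}
For some $c'>0$, Conjecture~\ref{conj:b} holds for all triples of partitions of $n$, except possibly a proportion $O(e^{-c'\sqrt n/\log n})$.
\end{corollary}

The full conjecture corresponds to the range $\ell\le n+2$, and we do not prove it. In particular, our method says nothing about small genus. Moreover, the statistic is obtained by a counting argument only, and we do not describe it in terms of maps.

\subsection{Zeros of the coefficients}
We do not estimate the numbers $a_i$ one by one. We prove the following stronger statement.

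\begin{theorem}\label{thm:zeros}
Under assumption \eqref{eq:hyp}, one has $a_0\ne0$, and all roots of
$P(\zeta)=\sum_i a_i\,\zeta^{\lfloor g/2\rfloor-i}$
have negative real part.
\end{theorem}

The idea is that, even for complex $\alpha$, the coefficient \eqref{eq:defh} is dominated by diagrams $\la$ with a long first row or column. The difficulty lies in bounding their contribution from below. When $\mu,\nu,\tau$ have many small parts, disconnected maps far outnumber connected ones, and the logarithm causes large cancellations. We control them by showing that the contribution of long rows is an explicit factor times the exponential of a function that we can bound (Proposition~\ref{prop:row}).

\subsection{Related problems}
For $\alpha=1$, the dominance of long rows and columns is a classical tool in the study of products of conjugacy classes; see for instance \cite{LS08}. Large genus asymptotics of Hurwitz numbers in fixed degree are studied in \cite{DHR24,ALR26}. In our setting the degree grows and the number of branch points stays equal to three.

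Lassalle \cite{Las09} showed that power-sum coefficients of Jack polynomials are polynomials in the moments of the transition measure, and Śniady \cite{Sni16} bounded the degrees of their cumulants. Lemma~\ref{lem:solve} below is an analytic counterpart of such degree bounds, and of the strong factorization property of \cite{DF17}.

Finally, the Matching-Jack conjecture is the analogue of Conjecture~\ref{conj:b} without the logarithm. Its integrality part is due to Ben Dali \cite{BD23}. Theorem~\ref{thm:main} does not transfer to it, since a disconnected map may have components of small genus.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:log} contains three general estimates for logarithms. They are applied in Section~\ref{sec:row} to diagrams with a long row. In Section~\ref{sec:pos} we bound the other diagrams and prove the results stated above.

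\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions}
We use the parameter $\theta=1/\alpha$. A box in row $i$ and column $j$ has content $c(\square)=j-1-\theta(i-1)$. Its arm and leg lengths are denoted by $a$ and $l$. Set
\[\hh_\la=\prod_{\square\in\la}(a+\theta l+\theta),\qquad
\hh'_\la=\prod_{\square\in\la}(a+\theta l+1),\qquad \jj_\la=\hh_\la\hh'_\la ,\]
and $\hook(\la)=\prod_\square(a+l+1)$. If $\rho$ has $m_i$ parts equal to $i$, then $z_\rho=\prod_i i^{m_i}m_i!$. Note that $z_\rho\le|\rho|^{\ell(\rho)}$.

\subsection{Jack polynomials}
Put $u_i=\theta p_i$ and $\partial_i=i\,\partial/\partial u_i$, and give $u_i$ degree $i$. With $Q_\la$ as in \cite[VI.10]{Mac95}, write
\[\JJ_\la=\theta^{|\la|}J^{(\alpha)}_\la=\hh'_\la Q_\la=\sum_{\rho\vdash|\la|}\chi_\la(\rho;\theta)\frac{u_\rho}{z_\rho}.\]
The coefficient of $u_1^{|\la|}$ is $1$, and each $\chi_\la(\rho;\theta)$ is a Laurent polynomial in $\theta$ \cite{KS97}. The norm formula and the duality \cite[VI.10]{Mac95} read
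\begin{gather}
\sum_\rho\chi_\la(\rho;\theta)^2\,\theta^{\ell(\rho)}/z_\rho=\jj_\la,\label{eq:norm}\\
\chi_\la(\rho;\theta)=(-\theta)^{|\la|-\ell(\rho)}\chi_{\la^t}(\rho;1/\theta),\qquad
\jj_\la(\theta)=\theta^{2|\la|}\,\jj_{\la^t}(1/\theta).\label{eq:dual}
\end{gather}
The one-row function $q_m=Q_{(m)}=\sum_{\rho\vdash m}u_\rho/z_\rho$ satisfies $\partial_iq_m=q_{m-i}$ and $mq_m=\sum_iu_iq_{m-i}$. The Pieri rule \cite[VI, (6.24)]{Mac95} states that
\begin{equation}\label{eq:pieri}
q_mQ_\rho=\sum_\ka Q_\ka\prod_\square\frac{b_\rho(\square)}{b_\ka(\square)},
\qquad b(\square)=\frac{a+\theta l+\theta}{a+\theta l+1}.
\end{equation}
Here $\ka/\rho$ is a horizontal strip of size $m$, and $\square$ runs over the boxes whose row meets the strip and whose column does not.

\subsection{Transition measure and Lax operator}
The transition measure $\mm_\la$ is supported on the contents of the boxes that can be added to $\la$. This measure and its moments $M_j(\la)$ are given by
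\begin{equation}\label{eq:R}
R_\la(v)=\int\frac{d\mm_\la(y)}{v-y}=\sum_{j\ge0}\frac{M_j(\la)}{v^{j+1}}
=\frac1v\prod_{\square\in\la}\Big(1+\frac{\theta}{(v-c-1)(v-c+\theta)}\Big).
\end{equation}
In particular $M_0=1$, $M_1=0$ and $M_2=\theta|\la|$. Equivalently,
\begin{equation}\label{eq:A}
vR_\la(v)=\frac{A_\la(v-1)}{A_\la(v)},\qquad\text{where } A_\la(v)=\prod_{\square\in\la}\frac{v-c+\theta}{v-c}.
\end{equation}
Kerov's description of the co-transition measure \cite{Ker00} gives
\begin{equation}\label{eq:kerov}
v-\frac1{R_\ka(v)}=\sum_{\la=\ka\setminus\square}\frac{\jj_\ka}{\jj_\la}\cdot
\frac{\mm_\la(c(\square))}{v-c(\square)-1+\theta}.
\end{equation}

Let $w$ be a variable of degree $1$, and let $\Pi$ erase the negative powers of $w$. The Lax operator of Nazarov and Sklyanin is
\[L=\Pi\sum_{i\ge1}u_iw^{-i}+\theta\sum_{i\ge1}w^i\partial_i+(1-\theta)\,w\frac{\partial}{\partial w}.\]
We use their theorem \cite{NS13} in the form given by Mickler and Moll.

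\begin{theorem}[{\cite[Section 1]{MM23}}]\label{thm:NS}
Let $\theta>0$. For each atom $y$ of $\mm_\ka$ there is a homogeneous polynomial $E_y$ in $w,u_1,u_2,\dots$ such that
\[LE_y=yE_y,\qquad E_y|_{w=0}=Q_\ka,\qquad \int E_y\,d\mm_\ka(y)=Q_\ka .\]
\end{theorem}

\subsection{The series of Goulden and Jackson}
We write $F^{\otimes3}$ for the product of the copies of $F$ in the three alphabets, and set
\[\Phi=\sum_\la t^{|\la|}\,\JJ_\la^{\otimes3}/\jj_\la .\]
We view $\pi=(\mu,\nu,\tau)$ as a set of $\ell$ distinguishable parts. A subset $B\subseteq\pi$ is again a triple of partitions. Let $u_B$ be the corresponding monomial, let $z_B$ be the product of the three factors $z$, and put $\{F\}_B=z_B[u_B]F$. Then
\begin{equation}\label{eq:leibniz}
\{FF'\}_B=\sum_{B'\subseteq B}\{F\}_{B'}\{F'\}_{B\setminus B'}.
\end{equation}
Define $\ev_\pi F=\sum_{B\subseteq\pi}\{F\}_B$. If $F$ is homogeneous of degrees $k_1,k_2,k_3\le n$ in the three alphabets, then \eqref{eq:leibniz} gives
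\begin{equation}\label{eq:ev}
\{F\cdot (q_{n-k_1}\otimes q_{n-k_2}\otimes q_{n-k_3})\}_\pi=\ev_\pi F.
\end{equation}

Let $H(\theta)=\dfrac{z_\pi}{n\cdot n!}\,\theta^g\,h^\tau_{\mu,\nu}(1/\theta-1)$. Definition \eqref{eq:defh} becomes
\begin{equation}\label{eq:H}
H(\theta)=\frac{\theta}{n!}\,\big\{[t^n]\log\Phi\big\}_\pi .
\end{equation}
By \eqref{eq:dual} we have $H(\theta)=(-\theta)^gH(1/\theta)$. Together with the theorem of \cite{DF17}, this gives the expansion \eqref{eq:ai}, which can be rewritten as
\begin{equation}\label{eq:HP}
H(\theta)=\frac{z_\pi}{n\cdot n!}\;\theta^{\lfloor g/2\rfloor}(1-\theta)^{g-2\lfloor g/2\rfloor}\,P(\theta+\theta^{-1}-2).
\end{equation}

\subsection{Conventions}
From now on $K$ is a positive integer and $\theta$ lies in the annulus
\[\Theta=\{\theta\in\mathbb C:1/4<|\theta|<4\}.\]
The letter $C$ denotes absolute constants, which may change from line to line. Identities between rational functions are used at generic values of the parameters, and the resulting bounds are extended by continuity.

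Given a positive \emph{weight} for each variable, the norm of a series is the sum, over all monomials, of the norm of the coefficient times the weight of the monomial. Such norms are submultiplicative.

If $|\la|\le K$ and $|v|=10K$, the product in \eqref{eq:R} has modulus at most $2$. Hence
\begin{equation}\label{eq:Mbound}
|M_j(\la)|\le2(10K)^j\qquad\text{for }|\la|\le K.
\end{equation}

\section{Estimates for logarithms}\label{sec:log}

Each lemma of this section says that a certain linear operation, applied to the exponential of a bounded quantity, produces again such an exponential. The first and the third are proved by an iteration in the style of the Kirkwood--Salsburg equations \cite[Chapter 4]{Rue69}. The second is the standard argument for polymer gases; see \cite{GK71}.

\subsection{Sums over Young diagrams}
For a series $V$ in variables $M_1,M_2,\dots$, we denote by $V(\la)$ its value at $M_j=M_j(\la)$. Thus $V(\emptyset)$ is its constant term. We use one more variable $y$, and we write $\int$ for the map $y^j\mapsto M_j$, which is linear over all other variables. Here $M_0=1$.

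\begin{lemma}\label{lem:planch}
There is an absolute constant $C_0\ge20$ such that the following holds. Let $V$ be a series in the $M_j$ with coefficients in a commutative unital Banach algebra. Assume that $V(\emptyset)=0$, and that $\|V\|\le\Lambda K^2$ when $M_j$ has weight $(C_0K)^j$. Then, for $1\le k\le K$,
\[\Big\|[T^k]\log\sum_{|\la|\le K}\frac{T^{|\la|}}{\jj_\la}e^{V(\la)}\Big\|\le K^2\Big(\frac{C_\Lambda}{K^2}\Big)^k,\]
where $C_\Lambda$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
We work modulo $T^{K+1}$ and put $\langle F\rangle=\sum_\la T^{|\la|}F(\la)e^{V(\la)}/\jj_\la$. Let $F\mapsto F^+$ be the substitution defined by
\[\sum_jM_j^+v^{-j}=\Big(1+\frac\theta{(v-y-1)(v-y+\theta)}\Big)\sum_jM_jv^{-j}.\]
By \eqref{eq:R}, it describes the addition of a box of content $y$.

Write $v-1/R_\ka(v)=\sum_{i\ge0}B_i(\ka)v^{-i-1}$. Then $M_j=\sum_{i=0}^{j-2}B_iM_{j-2-i}$ for $j\ge1$, and \eqref{eq:kerov} gives
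\[\langle B_iF\rangle=T\Big\langle\int(y+1-\theta)^iF^+e^{V^+-V}\Big\rangle .\]
Choose a factorization $M_jF$ of each nonconstant monomial. Define a linear map $\cA$ by $\cA1=0$ and
\[\cA(M_jF)=\sum_{i=0}^{j-2}\int(y+1-\theta)^i\,(M_{j-2-i}F)^+\,e^{V^+-V}.\]
Then $\langle F\rangle=F(\emptyset)\langle1\rangle+T\langle\cA F\rangle$. By iteration,
\begin{equation}\label{eq:KS}
\theta\,T\frac{d}{dT}\log\langle1\rangle=\frac{\langle M_2\rangle}{\langle1\rangle}=\sum_{k=1}^KT^k(\cA^kM_2)(\emptyset).
\end{equation}

It remains to bound $\cA$. This will also show that all the series above converge. For $r\ge80K$, let $\|\cdot\|_r$ be the norm in which $y$ has weight $r$ and $M_j$ has weight $\omega_jr^j$, where
\[\omega_j=(j+1)^{-2}+K^{-1}.\]
By \eqref{eq:Mbound}, series of finite norm converge at every $\la$ with $|\la|\le K$. The sequence $\omega_j$ is decreasing, and
\begin{gather*}
\sum_{i\le j}\omega_i\le3+j/K,\qquad \sum_{i\le j}\omega_i\omega_{j-i}\le8(3+j/K)\,\omega_j,\\
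\omega_i\le4^{j-i}\omega_j\quad\text{for }i\le j.
\end{gather*}
The first inequality yields
\begin{equation}\label{eq:Mplus}
\|M_j^+-M_j\|_r\le4\sum_{i=2}^j(i-1)(r+4)^{i-2}\omega_{j-i}r^{j-i}\le\frac{4j(3+j/K)}{K^2}(r+4)^j .
\end{equation}
Since $\omega_j\ge1/K$, it follows that $\|M_j^+\|_r\le\omega_j(re^{C/K})^j$. Hence $\|F^+\|_r\le\|F\|_{re^{C/K}}$ for every series $F$ in the $M_j$. The third inequality and the binomial formula give, for every series $F$ in $y$ and the $M_j$,
\[\Big\|\int(y+1-\theta)^iF\Big\|_r\le\omega_i(r+20)^i\|F\|_r .\]
We sum over $i$ by means of the second inequality, and use $3+j/K\le3e^{j/K}$. The result is
\[\|\cA F\|_r\le CK^{-2}\exp\big(\|V^+-V\|_r\big)\,\|F\|_{re^{C/K}}.\]

To bound $\|\cA^kM_2\|_{80K}$ we apply this $k\le K$ times, so only radii $r\le CK$ occur. For these radii, \eqref{eq:Mplus} and a telescoping sum show that a monomial $F=M_{j_1}M_{j_2}\cdots$ with $j_1+j_2+\dots=d$ satisfies $\|F^+-F\|_r\le K^{-2}(C_0K)^d$, for a suitable absolute constant $C_0$. Thus $\|V^+-V\|_r\le\Lambda$, and the lemma follows from \eqref{eq:KS}.
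\end{proof}

\subsection{Evaluation at a triple of partitions}
Let $\|\cdot\|_*$ be the norm in which $u_i$ has weight $4iK$, in each of the three alphabets.

\begin{lemma}\label{lem:polymer}
If $\ell\le K$ and $S$ is a polynomial with $\|S\|_*\le K$, then $\ev_\pi e^S=e^v$ with $|v|\le2K$. Here $v$ depends holomorphically on $S$ and vanishes for $S=0$.
\end{lemma}

\begin{proof}
For $I\subseteq\pi$, let $Z(I)$ be the sum of $\prod_j\{S\}_{B_j}$ over all unordered families of disjoint nonempty subsets $B_j$ of $I$. By \eqref{eq:leibniz}, $\ev_\pi e^S=e^{S(0)}Z(\pi)$.

Fix a part $p\in\pi$ and a monomial with exponents $e_1,e_2,\dots$ of sum $d$. At most $(d/K)\prod_jK^{e_j}/e_j!$ subsets $B\ni p$ correspond to this monomial. As $d\,2^{d-1}\le4^d/2$, we get
\[\sum_{B\ni p}2^{|B|-1}\,|\{S\}_B|\le\frac{\|S\|_*}{2K}\le\frac12 .\]
For $p\in I$ we have $Z(I)=Z(I\setminus p)+\sum_{p\in B\subseteq I}\{S\}_B\,Z(I\setminus B)$. By induction on $|I|$, this gives $|Z(I)/Z(I\setminus p)-1|\le1/2$. Now $Z(\pi)$ is a product of $\ell$ such ratios. We take for $v$ the sum of $S(0)$ and of their principal logarithms.
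\end{proof}

\subsection{Diagonal sums}

\begin{lemma}\label{lem:diag}
Let $D=10^4$. Let $B(a,t)$ be holomorphic for $|a|\le5K$ and $|t|\le2D$, with $|B|\le3K$ and $B(0,0)=0$. Then
\[\sum_{k=0}^K[t^k]\,e^{B(k,t)}=e^v\quad\text{with }|v|\le2K,\]
and $v$ depends holomorphically on $B$.
\end{lemma}

\begin{proof}
Put $\langle F\rangle=\sum_{k\le K}s^k[t^k]F(k,t)e^{B(k,t)}$. Decompose
\[F=F(0,0)+aF_1(a)+tF_2(a,t),\]
and set
\[(\cA F)(a,t)=(F_1\partial_tB+F_2)(a+1,t)\;e^{B(a+1,t)-B(a,t)}.\]
Since $k[t^k]e^B=[t^{k-1}]e^B\partial_tB$, we have $\langle F\rangle=F(0,0)\langle1\rangle+s\langle\cA F\rangle$ modulo $s^{K+1}$. Also $\langle a\rangle=s\frac{d}{ds}\langle1\rangle$. Therefore $\langle1\rangle$ is the Taylor polynomial of degree $K$ of $e^{p(s)}$, where
\[p(s)=\sum_{k=1}^K\frac{s^k}k(\cA^ka)(0,0).\]

Suppose that $|F|\le1$ for $|a|\le r$ and $|t|\le D$, where $2K\le r\le3K$. On this polydisc $|F_1|\le2/K$ and $|F_2|\le2/D$, while Cauchy's estimates give $|\partial_tB|\le3K/D$ and $|\partial_aB|\le3/2$. Hence $|\cA F|\le40/D$ for $|a|\le r-1$ and $|t|\le D$.

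It follows that $|(\cA^ka)(0,0)|\le3K(40/D)^k$, so that $|p(s)|\le K$ for $|s|\le D/160$. At $s=1$ we obtain
\[|\langle1\rangle-e^{p(1)}|\le e^K\sum_{k>K}(160/D)^k\le\tfrac12e^{-K}\le\tfrac12|e^{p(1)}|,\]
which proves the lemma.
\end{proof}

\section{Jack polynomials with a long first row}\label{sec:row}

\subsection{Preliminary results}
Let $\la\vdash k\le K$, and let $x>k$ be an integer. We denote by $(x,\la)$ the partition with first row $x$ and remaining rows $\la$. Telescoping along the columns gives
\[\hh'_{(x,\la)}=x!\,\hh'_\la\,A_\la(x),\qquad \hh_{(x,\la)}=(\theta)_x\,\hh_\la\,A_\la(x-1+\theta),\]
where $(\theta)_x=\theta(\theta+1)\cdots(\theta+x-1)$.

By \eqref{eq:pieri}, the families $q_{x+k-|\rho|}Q_\rho$ and $Q_{(x+k-|\rho|,\rho)}$, indexed by the partitions $\rho$ with $|\rho|\le k$, are related by a matrix that is unitriangular for inclusion. Its entries are rational in $x$ and $\theta$, and have no pole in $20K\le|x|\le\infty$. Inverting it, we get
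\[\hh'_\la\,Q_{(x,\la)}=\sum_{d=0}^kq_{x+d}\,f_{\la,d},\qquad f_{\la,0}=\JJ_\la,\]
where $f_{\la,d}$ is homogeneous of degree $k-d$ in the $u_i$. Altogether,
\begin{equation}\label{eq:term}
\frac{\JJ_{(x,\la)}^{\otimes3}}{\jj_{(x,\la)}}=\gamma_x\,\frac{G_\la}{\jj_\la}\Big(\sum_dq_{x+d}f_{\la,d}\Big)^{\otimes3},
\quad \gamma_x=\frac{x!^2}{(\theta)_x},\quad G_\la=\frac{A_\la(x)^2}{A_\la(x-1+\theta)}.
\end{equation}
Both $f_{\la,d}$ and $G_\la$ are rational in $x$ and $\theta$, with no pole in $20K\le|x|\le\infty$. We may thus let $x$ be complex, and define
\[\Psi(x)=\sum_{|\la|\le K}t^{|\la|}\frac{G_\la}{\jj_\la}\Big(\sum_df_{\la,d}\Big)^{\otimes3},\qquad
S_k(x)=[t^k]\log\frac{\Psi(x)}\Phi .\]

Put $C_1=1000\,C_0$. Most of this section is devoted to the following estimate.

\begin{proposition}\label{prop:S}
For $1\le k\le K$, the coefficients of the polynomial $S_k(x)$ are holomorphic for $\theta\in\Theta$ and $|x|>C_1K$. On this domain, $\|S_k(x)\|_*\le K(CK)^k$.
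\end{proposition}

\subsection{A system of equations}
Fix $\la\vdash k$. Introduce a variable $z$ of degree $1$, and put
\[f=\sum_dz^df_{\la,d},\qquad \delta=z\frac\partial{\partial z},\qquad
L'=\Pi\sum_{i\ge2}u_iw^{-i}+(1-\theta)\,w\frac\partial{\partial w}.\]
Let $\DD$ be the map $w^j\mapsto\sum_{i=1}^jw^iz^{j-i}$, which is linear over the other variables. We encode the logarithmic derivatives of $f$ by
\[U=\theta\sum_iw^i\,\frac{\partial_if}f,\qquad \sigma=\frac{\delta f}f,\]
and we use the operator $\nabla=U+\theta\sum_iw^i\partial_i$. Since $f$ is monic in $u_1$, quotients by $f$ can be expanded in powers of $1/u_1$.

\begin{lemma}\label{lem:system}
For generic $x$ and $\theta$, there are series $X$ and $Y$ in $1/u_1$, depending on an atom $y$ of $\mm_\la$, which are homogeneous of degree $0$, have no constant term, and satisfy
\begin{align}
X&=\frac w{u_1}\Big[(y-\theta-\nabla)(1+X)-L'X+\theta\,\DD X\notag\\
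&\hspace{25mm}+\frac\theta{x-y}(x+\delta+\sigma-\DD\nabla)(1+Y)\Big],\label{eq:sysX}\\
(x-y+\delta)Y+\sigma&=\big[(x-y)X-\nabla(1+Y)\big]_{w=z}-\sigma Y,\label{eq:sysY}\\
U&=-\int(x-y)X\,d\mm_\la(y),\qquad\int Y\,d\mm_\la(y)=0.\label{eq:sysU}
\end{align}
\end{lemma}

\begin{proof}
Assume first that $\theta>0$ and that $x>k$ is an integer. Let $\hat q_m=\sum_{j\ge1}w^jq_{m-j}$. Consider polynomials $\varphi=\sum_dz^d\varphi_d$ and $\psi=\sum_dz^d\psi_d$, homogeneous of degree $k$, where $\psi$ does not involve $w$. Set
\[[\varphi,\psi]=\sum_d(q_{x+d}\,\varphi_d+\hat q_{x+d}\,\psi_d).\]
This map is injective. Indeed, if $[\varphi,\psi]=0$, then the highest power of $w$ shows that $\psi=0$, and the algebraic independence of the $q_m$ then shows that $\varphi=0$.

The identities $\partial_iq_m=q_{m-i}$ and $mq_m=\sum_iu_iq_{m-i}$ give
\begin{align*}
L(q_m\varphi_d)&=q_m\,L\varphi_d+\theta\,\hat q_m\varphi_d,\\
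L(\hat q_m\psi_d)&=\big(mq_m+(m-\theta)\hat q_m\big)\psi_d+\hat q_m\,L\psi_d .
\end{align*}
Moreover, $w^j\hat q_m=\hat q_{m+j}-\sum_{i=1}^jw^iq_{m+j-i}$. With $F=\theta\varphi+L\psi$, we obtain
\begin{equation}\label{eq:Lpair}
L[\varphi,\psi]=\big[\,L\varphi+(x+\delta)\psi-\DD F,\ \ (x+\delta-\theta)\psi+F|_{w=z}\,\big].
\end{equation}

Let $\ka=(x,\la)$, so that $\hh'_\la Q_\ka=[f,0]$. By \eqref{eq:A},
\[R_\ka(v)=\frac{v-x+\theta}{v-x}\,R_\la(v+\theta).\]
Hence the atoms of $\mm_\ka$ are $x$ and the numbers $y-\theta$, where $y$ is an atom of $\mm_\la$. Furthermore, $(x-y+\theta)\,\mm_\ka(y-\theta)=(x-y)\,\mm_\la(y)$.

By Lagrange interpolation, the eigenvector $E_{y-\theta}$ of Theorem~\ref{thm:NS} is obtained from $Q_\ka$ by applying a polynomial in $L$ whose coefficients are rational in $x$ and $\theta$. By \eqref{eq:Lpair}, we can thus write $\hh'_\la E_{y-\theta}=[\varphi,\psi]$, with $\varphi$ and $\psi$ rational in $x$ and $\theta$. Define $X$ and $Y$ by
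\[\varphi=f\,(1+X),\qquad\psi=\frac{\theta f}{y-x}\,(1+Y).\]
Since $\varphi|_{w=0}=f$, the series $X$ is divisible by $w$. After division by $f$, the two components of $L[\varphi,\psi]=(y-\theta)[\varphi,\psi]$ become \eqref{eq:sysX} and \eqref{eq:sysY}. The second one shows that $Y$ has no constant term.

Finally, applying $x-L$ to the last identity of Theorem~\ref{thm:NS} gives
\[[xf-Uf,\,-\theta f]=\int(x-y)\,[\varphi,\psi]\,d\mm_\la(y).\]
As $M_1(\la)=0$, this is \eqref{eq:sysU}. All these identities are rational in $x$ and $\theta$, so they hold for generic complex values.
\end{proof}

\subsection{Solving the system}
The system depends on $\la$ only through $\mm_\la$. We now solve it for all $\la$ at once.

Consider the monomials $u_1^{-d}m$, where $m$ is a monomial of degree $d$ in $w,z,u_2,u_3,\dots$. We call $d$ the \emph{order}. Let $\cS$ be the algebra that they span, modulo the monomials of order larger than $K$. We use the following weights, where $C_2\ge1$ is chosen below:
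\[
\begin{array}{c|c|c|c|c}
w,\ z& u_1 & u_i\ (i\ge2) & y & M_j\\ \hline
1& C_2K & 1+K/i^2 & C_0K & (C_0K)^j
\end{array}
\]

\begin{lemma}\label{lem:solve}
If the absolute constant $C_2$ is large enough, the following holds for generic $\theta\in\Theta$ and generic $x$ with $|x|=C_1K$. There are series $V_0,V_1$ in the $M_j$, with coefficients in $\cS$, such that $\|V_0\|\le CK^2$, $\|V_1\|\le CK$, and
\[\JJ_\la/u_1^{|\la|}=e^{V_0(\la)},\qquad f/u_1^{|\la|}=e^{V_0(\la)+V_1(\la)}\quad\text{in }\cS,\]
for every $\la$ with $|\la|\le K$.
\end{lemma}

\begin{proof}
We treat $y$ and the $M_j$ as variables, and replace integration against $\mm_\la$ by the map $\int$, which has norm $1$. Since orders are at most $K$, we have the operator bounds
\[\|\delta\|\le K,\qquad\|\DD\|\le K,\qquad\|L'\|\le7K,\qquad\Big\|\theta\sum_iw^i\partial_i\Big\|\le8K.\]
The substitution $w=z$ has norm $1$. The operator $\cT=(x-y+\delta)^{-1}$ satisfies $\|x\cT-1\|\le1/2$. Thus $\|\cT\|\le2/|x|$, and on series not involving $y$ the operator $\int\cT$ has an inverse of norm at most $2|x|$.

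Call $N$ the left-hand side of \eqref{eq:sysY}. Then \eqref{eq:sysU} is equivalent to
\begin{equation}\label{eq:elim}
U=-\int(x-y)X,\qquad \sigma=\Big(\int\cT\Big)^{-1}\int\cT N,\qquad Y=\cT(N-\sigma).
\end{equation}
So the system says that $(X,N)$ is a fixed point of the map $\mathcal F$ given by the right-hand sides of \eqref{eq:sysX} and \eqref{eq:sysY}.

On pairs with no term of order $0$, the map $\mathcal F$ is triangular. Indeed, the terms of order $d$ of its first component involve only terms of lower order. The terms of order $d$ and $z$-degree $e$ of its second component involve only terms of lower order, terms of $X$ of order $d$, and terms of $N$ of order $d$ and $z$-degree less than $e$. Hence $\mathcal F$ has a unique fixed point among such pairs, and it is reached from $(0,0)$ in finitely many steps. The same is true after specialization at $\la$. By Lemma~\ref{lem:system}, the fixed point therefore specializes to the actual series $U$ and $\sigma$ of each $\la$.

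We claim that $\mathcal F$ preserves the set defined by
\[\|X\|\le\frac1{10\,C_1},\qquad\|N\|\le K.\]
On this set, \eqref{eq:elim} gives $\|U\|\le K/5$, $\|\sigma\|\le4K$ and $\|Y\|\le10/C_1\le1/100$. The right-hand side of \eqref{eq:sysY} then has norm at most
\[\frac K5+\frac K5\cdot\frac{101}{100}+\frac{8K}{100}+\frac{4K}{100}\le K.\]
The bracket in \eqref{eq:sysX} has norm at most $CK$, with $C$ independent of $C_2$, while $\|w/u_1\|=1/(C_2K)$. This proves the claim for $C_2\ge10\,CC_1$. Thus the fixed point satisfies $\|U\|\le K/5$ and $\|\sigma\|\le4K$.

It remains to integrate. On monomials free of $w$ and $z$, the operator $\sum_{i\ge2}u_i\partial_i$ is multiplication by the order. So we take for $V_0$ the series $\theta^{-1}\sum_{i\ge2}u_i[w^iz^0]U$, with each term divided by its order. We take $V_1=\sum_{e\ge1}e^{-1}z^e[z^e]\sigma$. Both have the required norms.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:S}}
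Take $\theta$ and $x$ as in Lemma~\ref{lem:solve}. We first treat $G_\la$. Put $M(v)=1+\sum_{j\ge2}M_jv^{-j}$. Since $A_\la(\infty)=1$, formula \eqref{eq:A} shows that $A_\la(v)$ is the value at $\la$ of
\[\prod_{i\ge1}M(v+i)\quad\text{if }\re v\ge0,\qquad \prod_{i\ge0}M(v-i)^{-1}\quad\text{if }\re v<0.\]
For $|v|\ge4C_0K$, the logarithm of the relevant product has norm at most $\sum_{i\ge0}CK^2/(|v|^2+i^2)\le CK$. Hence $G_\la=e^{V_2(\la)}$ for a series $V_2$ with $\|V_2\|\le CK$.

We now work in $\cS^{\otimes3}$, and indicate the alphabet by a superscript. For $|\xi|\le K$, apply Lemma~\ref{lem:planch} to
\[V=\sum_{s=1}^3V_0^{(s)}+\xi\Big(V_2+\sum_{s=1}^3V_1^{(s)}\Big),\]
whose norm is at most $CK^2$. The coefficient of $T^k$ in the logarithm is holomorphic in $\xi$, with norm at most $K^2(C/K^2)^k$. By the Schwarz lemma, its values at $\xi=1$ and $\xi=0$ differ by at most $2K(C/K^2)^k$ in norm.

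Put $T=t\,u_1^{(1)}u_1^{(2)}u_1^{(3)}$. The sum over $\la$ is then $\Phi$ for $\xi=0$, modulo $t^{K+1}$. For $\xi=1$ it is $\Psi(x)$, once the variables $z^{(s)}$ are set to $1$. In both logarithms the coefficient of $t^k$ is a polynomial, so the coefficient of $T^k$ has order at most $k\le K$ in each alphabet. The truncation in $\cS$ thus loses nothing. With the weights of Lemma~\ref{lem:solve} we get
\[\|S_k(x)\|\le(C_2K)^{3k}\cdot2K(C/K^2)^k\le K(CK)^k.\]
Passing to $\|\cdot\|_*$ multiplies the weight of $u_i$ by at most $4i^3\le C^i$. Since $S_k$ has degree at most $3k$, this only changes $C$.

This proves the bound on the circle $|x|=C_1K$. For generic $\theta$, the function $S_k$ has no pole in $C_1K\le|x|\le\infty$, so the maximum principle extends the bound to this region. Finally, the coefficients of $S_k$ are rational in $(x,\theta)$ and bounded on a dense subset of the domain. They are therefore holomorphic on all of it. \qed

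\subsection{The contribution of long rows}
From now on we fix a sufficiently small absolute constant $\eps>0$. We assume that $n$ is large, and that
\begin{equation}\label{eq:setting}
K=\lfloor\eps n\rfloor,\qquad \ell\le\frac{K}{2\log n}.
\end{equation}

\begin{proposition}\label{prop:row}
There is a holomorphic function $v$ on $\Theta$ such that $|v|\le2K$ and
\[\sum_{k=0}^K\gamma_{n-k}\,\ev_\pi[t^k]\frac{\Psi(n-k)}\Phi=\gamma_n\,e^{v(\theta)}.\]
\end{proposition}

\begin{proof}
Let $|a|\le5K$ and $|t|\le2D$, with $D=10^4$. If $\eps$ is small enough, Proposition~\ref{prop:S} shows that $S=\sum_{k=1}^KS_k(n-a)(t/n)^k$ satisfies $\|S\|_*\le K$. By Lemma~\ref{lem:polymer}, $\ev_\pi e^S=e^{B_1(a,t)}$, where $B_1$ is holomorphic in $(a,t,\theta)$, $|B_1|\le2K$ and $B_1(a,0)=0$.

Define $B_2(a)$ by $B_2(0)=0$ and
\[e^{B_2(a)}=n^a\,\frac{\Gamma(n-a+1)^2\,\Gamma(n+\theta)}{\Gamma(n+1)^2\,\Gamma(n-a+\theta)}.\]
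Then $e^{B_2(k)}=n^k\gamma_{n-k}/\gamma_n$. Stirling's formula gives $|B_2'(a)|\le CK/n$, so that $|B_2|\le K$ for small $\eps$. The sum in the statement equals $\gamma_n\sum_{k\le K}[t^k]e^{B_1(k,t)+B_2(k)}$, and Lemma~\ref{lem:diag} applies.
\end{proof}

\section{Positivity in the $b$-conjecture}\label{sec:pos}

\subsection{Diagrams with no long row or column}
The terms of $\Phi$ have poles on the negative real axis. We therefore restrict $\theta$ to
\[\Theta_n=\{1/3\le|\theta|\le3,\ |\arg(-\theta)|\ge\eta\},\qquad \eta=(\log n)^{-2}.\]
For a triple $B=(\rho^1,\rho^2,\rho^3)$ of partitions of $|\la|$, put
\[Z_\la(B)=\frac1{\jj_\la}\prod_{s=1}^3\chi_\la(\rho^s;\theta),\qquad
\Sigma(\la)=\sum_{\square\in\la}\sqrt{\frac{\min(a,l)+1}{\max(a,l)+1}}.\]
Recall that $|B|$ is the total number of parts of $B$.

\begin{lemma}\label{lem:single}
For $|\la|\le n$ and $\theta\in\Theta_n$,
\[|Z_\la(B)|\le(3n)^{|B|/2}\max(1,|\theta|)^{|\la|}\,\hook(\la)\,\exp\big(C\,\Sigma(\la)\log\log n\big).\]
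\end{lemma}

\begin{proof}
We have $\jj_\la=\prod(p+\theta q)$, where each box contributes the two pairs $(p,q)=(a,l+1)$ and $(p,q)=(a+1,l)$. Consider the rational function
\[s\longmapsto\frac{s^{\ell(\rho)}\chi_\la(\rho;s^2)}{\prod(\sqrt p-\mathrm is\sqrt q)}.\]
By \eqref{eq:norm}, its modulus is at most $\sqrt{z_\rho}$ on the real line. It has no pole in the open upper half-plane, so the same bound holds there. Hence, for every complex $\theta\ne0$,
\[|\chi_\la(\rho;\theta)|\le(n/|\theta|)^{\ell(\rho)/2}\prod\big(\sqrt p+\sqrt{|\theta|q}\big).\]

For a given pair, let $m$ be the larger of $p$ and $|\theta|q$, and let $rm$ be the smaller. Then $|p+\theta q|\ge m\max(1-r,\sin\eta)$. Treating $r\le1/2$ and $r>1/2$ separately, we get
\[\frac{(\sqrt p+\sqrt{|\theta|q})^3}{|p+\theta q|}\le\sqrt m\,\exp\big(C\sqrt r\log\log n\big).\]
To conclude, note that $m\le\max(1,|\theta|)(a+l+1)$ and $r\le6\,\frac{\min(a,l)+1}{\max(a,l)+1}$.
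\end{proof}

Call a row or a column \emph{long} if it has at least $n-K$ boxes.

\begin{lemma}\label{lem:tuple}
Let $\la^1,\dots,\la^r$ be diagrams of total size $n$ with no long row or column, and let $e^\Delta=n!/\prod_i\hook(\la^i)$. Then $\Delta\ge20K$, and
\[\sum_i\Sigma(\la^i)=O\big(\Delta/\sqrt{\log n}\big),\]
where the implied constant depends only on $\eps$.
\end{lemma}

\begin{proof}
By the hook length formula, $e^\Delta$ counts the numberings of all the boxes by $1,\dots,n$ that increase along rows and columns. Let $N_d$ be the total number of boxes $(i,j)$ with $i+j-1=d$. Numbering one such antidiagonal after another shows that
\begin{equation}\label{eq:anti}
e^\Delta\ge\prod_dN_d!\,.
\end{equation}

Let $p$ be the largest length of a row or column. If $p<n/2$, there are at most $n/2+1$ nonempty antidiagonals, because $ij\le n$ for each box. Then \eqref{eq:anti} gives $e^\Delta\ge2^{n/2-1}$.

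If $p\ge n/2$, we may assume by symmetry that $p$ is the length of the first row of $\la^1$. Since $p<n-K$, we can choose $K$ other boxes which, together with this row, form a tuple of subdiagrams. They lie in the first $K$ columns. Number the first $K$ boxes of the row first, then shuffle the rest of the row with the chosen boxes, and number the remaining boxes last. This gives $e^\Delta\ge\binom pK\ge(2\eps)^{-K}$. In both cases $\Delta\ge20K$, as $\eps$ is small.

Now let $\la$ have Durfee square of side $d$. This square contributes at most $d^2\le d\sqrt{|\la|}$ to $\Sigma(\la)$. The boxes to its right have $l+1\le d$, so they contribute at most $\sum_{i\le d}2\sqrt{d\la_i}\le2d\sqrt{|\la|}$. The remaining boxes are treated symmetrically. Thus $\Sigma(\la)\le5d\sqrt{|\la|}$. If $m$ is the total area of the Durfee squares of the $\la^i$, the Cauchy--Schwarz inequality gives
\[\sum_i\Sigma(\la^i)\le5\sqrt{mn}.\]
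These $m$ boxes lie on at most $2\sqrt m$ antidiagonals. By \eqref{eq:anti} and convexity, $\Delta\ge m\log(\sqrt m/2e)$. Since also $n=O(\Delta)$, we get $m=O(\Delta/\log n)$, and the lemma follows.
\end{proof}

With $v$ as in Proposition~\ref{prop:row}, set
\[W(\theta)=\frac{\theta\gamma_n}{n!}\,e^{v(\theta)}=n\,e^{v(\theta)}\prod_{i=1}^{n-1}\Big(1+\frac\theta i\Big)^{-1}.\]
On $\Theta_n\cup\{1/3\le|\theta|\le3/4\}$, this function has a single-valued holomorphic logarithm, and
\begin{equation}\label{eq:W}
|\log W|\le2K+O(\log n)\le3K.
\end{equation}

\begin{proposition}\label{prop:two}
For $\theta\in\Theta_n$,
\[\big|H(\theta)-W(\theta)-(-\theta)^gW(1/\theta)\big|\le e^{-5K}\max(1,|\theta|)^n.\]
\end{proposition}

\begin{proof}
By \eqref{eq:H} and \eqref{eq:leibniz},
\[H=\frac\theta{n!}\sum_{r\ge1}\frac{(-1)^{r-1}}r\sum_{(B_1,\dots,B_r)}\ \sum_{\la^1\vdash n_1,\dots,\la^r\vdash n_r}\ \prod_iZ_{\la^i}(B_i).\]
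Here $(B_1,\dots,B_r)$ runs over the ordered set partitions of $\pi$ in which each block $B_i$ is a triple of partitions of a common size $n_i$. A tuple $(\la^1,\dots,\la^r)$ has at most one long row or column.

Consider the terms with a long row. The diagram containing it can occupy $r$ positions, so the other diagrams contribute the series $\sum_r(1-\Phi)^{r-1}=1/\Phi$. By \eqref{eq:term} and \eqref{eq:ev}, these terms add up to $\theta/n!$ times the sum in Proposition~\ref{prop:row}, that is, to $W(\theta)$. By \eqref{eq:dual}, the terms with a long column add up to $(-\theta)^gW(1/\theta)$.

We bound the other terms. There are at most $\ell^\ell$ ordered set partitions. For each of them, the number of tuples is at most $\exp(3\sum_i\sqrt{n_i})$. Since $\sqrt{|\la|}\le\Sigma(\la)$, this factor can be absorbed in the exponential of Lemma~\ref{lem:single}. By Lemma~\ref{lem:tuple}, the product of these exponentials is at most $e^{\Delta/2}$ for large $n$, and $\Delta\ge20K$. The total is thus at most
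\[3\,\ell^\ell(3n)^{\ell/2}\,e^{-10K}\max(1,|\theta|)^n.\]
Finally, $\ell^\ell(3n)^{\ell/2}\le n^{2\ell}\le e^K$ by \eqref{eq:setting}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Since $\ell\ge3$, we can choose $c$ so small that \eqref{eq:hyp} forces $n$ to be large and implies \eqref{eq:setting}.

\smallskip
\emph{Step 1: $H$ has no zero in the disc $|\theta|\le1/2$.}
Let $E=H-W$ on the annulus $1/3\le|\theta|\le3/4$. At the points of this annulus that lie in $\Theta_n$, Proposition~\ref{prop:two} and \eqref{eq:W} give
\[|E|\le e^{-5K}+(3/4)^ge^{3K}\le2e^{-5K},\]
because $g\ge n/2$ and $\eps$ is small. In particular $|H|\le e^{4K}$ on $[1/3,3/4]$. As $H$ is a polynomial of degree at most $n$, Lagrange interpolation at equidistant points shows that $|H|\le C^n$ on the unit disc. Hence $|E|\le C^n$ on the whole annulus.

We now cross the missing sector by a Phragmén--Lindelöf argument. In the coordinate $\xi=\log(-2\theta)$, this sector is the rectangle $|\re\xi|\le\log\frac32$, $|\im\xi|\le\eta$. The harmonic function
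\[\omega(\xi)=\frac{2\re\cosh(\xi/\eta)}{\cosh(\eta^{-1}\log\frac32)}\]
is positive on the rectangle, at least $1$ on its vertical sides, and $o(1/n)$ for $\re\xi=0$. The maximum principle gives $\log|E|\le\log(2e^{-5K})+Cn\,\omega$. Therefore
\[|E|\le3e^{-5K}<|W|\quad\text{on the whole circle }|\theta|=1/2 .\]
On this circle $H$ thus has the same winding number as $W$. This number is zero, since $W$ has a logarithm there. This proves Step 1. By \eqref{eq:HP}, $H(0)\neq0$ means that $a_0\ne0$.

\smallskip
\emph{Step 2: a sector at $\theta=1$.}
Write $\theta=e^{-s}$ with $|s|\le1$, and put
\[\xi(s)=gs+\log W(e^{-s})-\log W(e^s).\]
By Proposition~\ref{prop:two},
\[H/W=1+(-1)^ge^{-\xi(s)}+F(s),\qquad|F(s)|\le e^{-2K}\max(1,e^{-n\re s}),\]
where $F$ is holomorphic. By \eqref{eq:W} and the Schwarz lemma, $|\xi(s)-gs|\le6K|s|\le g|s|/10$.

Suppose that $|\im s|\le\re s$ and $s\ne0$. Then $|\arg\xi|\le\pi/3$ and $|\xi|\ge n|s|/3$. If $g$ is even, then $|1+e^{-\xi}|\ge1/C$, so that $H\ne0$. If $g$ is odd, then
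\[|1-e^{-\xi}|\ge\min(1,n|s|)/C.\]
In this case $F(0)=0$, because $H(1)=0$. The Schwarz lemma on the disc $|s|\le1/n$ then gives $|F(s)|\le3e^{-2K}\min(1,n|s|)$ in our sector. Hence $|H/W|\ge\min(1,n|s|)/C$. So $H\neq0$ again, and the zero of $H$ at $\theta=1$ is simple.

\smallskip
\emph{Step 3: the roots of $P$.}
Let $\re\zeta\ge0$, and write $\zeta=\theta+\theta^{-1}-2$ with $0<|\theta|\le1$. If $|\theta|\le1/2$, then $P(\zeta)\ne0$ by Step 1 and \eqref{eq:HP}. Otherwise $\theta=e^{-s}$ with $s=s_1+\mathrm is_2$, where $0\le s_1\le\log2$ and $-s_2$ is the principal argument of $\theta$. The condition $\re\zeta\ge0$ gives
\[\cosh s_1\cos s_2\ge1\ge\cosh s_1\cos s_1 .\]
Thus $|s_2|\le s_1$ and $|s|\le\sqrt2\log2<1$. Step 2, whose bound for even $g$ also applies at $s=0$, and \eqref{eq:HP} show that $P(\zeta)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:zeros}, the real polynomial $P/a_0$ is a product of linear and quadratic factors with positive coefficients. Hence the $a_i$ are all nonzero and of the same sign. This sign is positive, since $\sum_i2^ia_i=h^\tau_{\mu,\nu}(1)$ is a number of maps.

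Together with the integrality theorem of \cite{Moz26}, which is used only at this point, we obtain $h^\tau_{\mu,\nu}\in\mathbb N[\beta]$. The constant term is the number of orientable maps, and the other coefficients add up to the number of non-orientable ones. A statistic as in Conjecture~\ref{conj:b} is obtained by assigning each value $j\ge1$ to exactly $[\beta^j]h^\tau_{\mu,\nu}$ non-orientable maps.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
Let $p(n)$ be the number of partitions of $n$. At most $p(n-j)$ of them have exactly $j$ parts, and the Hardy--Ramanujan formula gives $p(n-j)/p(n)\le Cn\,e^{-j/\sqrt n}$. If \eqref{eq:hyp} fails, then one of the three partitions has more than $cn/(3\log n)$ parts. Summing over these values of $j$ gives the result.
\end{proof}

\end{document}
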